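\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\YES}{\textsf{YES}}
\newcommand{\NO}{\textsf{NO}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Oracle-Augmented Prophet Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gambler sees independent random values one at a time and has to
pick one of them on the spot. Up to $m$ times, she may ask an oracle
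whether the current value beats everything still to come. Har-Peled,
Harb and Livanos proved that, for continuous distributions, a single
threshold secures a fraction $1-e^{-\xi_m}$ of the expected maximum,
where $\sum_{k>m}\xi_m^k/k!=1$. They also gave an instance on which no
algorithm does better against an almighty adversary.

We give short, self-contained proofs of both bounds. The lower bound
needs no sharding, no Poisson approximation and no limit: it follows
by conditioning on the first variable that exceeds a given level. The
upper bound follows by comparing every run of an algorithm with one
fixed run.
\end{abstract}

\section{Introduction}

The prophet inequality measures the cost of having to stop without
knowing the future. Independent nonnegative random variables
$X_1,\dots,X_n$, with known distributions, are revealed one by one. A
gambler may accept a single value, and only at the moment it appears,
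while a prophet collects $Z=\max_i X_i$. Krengel and Sucheston
\cite{KS77} showed that the gambler can earn a constant fraction of
$\Ex{Z}$. The best constant is $1/2$, and Samuel-Cahn \cite{Sam84}
attained it by using the median of $Z$ as a threshold.

In the \textsc{Top-$1$-of-$k$} model, the gambler keeps $k$ values and
is paid the largest. Here Assaf and Samuel-Cahn \cite{AS00} obtained
the fraction $k/(k+1)$, and Ezra, Feldman and Nehama \cite{EFN18}
obtained $1-\frac32e^{-k/6}$. Harb \cite{Har25} improved the exponent
by the method of sharding and Poissonization. Har-Peled, Harb and
Livanos \cite{HHL24} improved it again, by applying that method to the
oracle model described next. Their theorem is the subject of this note.

\paragraph{Model.}
An algorithm accepts at most one value. Its reward $\ALG$ is that
value, or $0$ if it accepts none. It may make $m\geq1$ queries to an
oracle, which answers \YES{} if the current value is strictly larger
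than all later values, and \NO{} otherwise. The \emph{competitive
ratio} of the algorithm on an instance is $\Ex{\ALG}/\Ex{Z}$.

\paragraph{The adversary.}
The order of arrival is chosen by an \emph{almighty adversary}, who
knows all the realized values and the algorithm's coins. The subscript
of $X_i$ is thus a label, and not an arrival time. Algorithms may be
randomized, and may see the label of each arriving value.

\begin{definition}
The \emph{exponent} $\xi=\xi_m$ is the positive solution of
\begin{equation}\label{eq:xi}
  \sum_{k>m}\frac{\xi^k}{k!}=1,
  \qquad\text{equivalently,}\qquad
  \Prob{\Pois(\xi)\leq m}=1-e^{-\xi}.
\end{equation}
We write $\alpha=1-e^{-\xi}$.
\end{definition}

The sum increases continuously from $0$ to $\infty$, so $\xi$ exists
and is unique. In \cite{HHL24}, the probability in \eqref{eq:xi} is
written as $\Gamma(m+1,\xi)/m!$.

\subsection{Our contribution}

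We give a new proof of the main theorem of \cite{HHL24}, in the
following form.

\begin{theorem}\label{thm:main}
We have $\alpha=1-e^{-m/e+o(m)}$. For every $m\geq 1$, the following
hold against the almighty adversary.
\begin{enumerate}[label=(\Roman*)]
\item Suppose that $\Prob{Z\leq\tau}=e^{-\xi}$ for some $\tau$, as is
  always the case for continuous variables. Then the single-threshold
  algorithm with threshold $\tau$ has competitive ratio at least
  $\alpha$.
\item For every $\delta>0$, there is an instance on which every
  algorithm has competitive ratio at most $\alpha+\delta$. One can take
  the instance of \cite{HHL24}, or an instance that satisfies the
  hypothesis of (I).
\end{enumerate}
\end{theorem}

The second option in (II) is a small addition. The lower bound of
\cite{HHL24} assumes continuous variables, while the hard instance has
atoms and relies on ties. Theorem~\ref{thm:main} contains both
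statements, and also gives one class of instances on which $\alpha$ is
exactly the optimal ratio. Appendix~\ref{app:ties} shows that the
hypothesis of (I) cannot be dropped.

\subsection{The proof in outline}

The algorithm, the hard instance, and the plan of comparing the tails
of $\ALG$ and $Z$ are all from \cite{HHL24}. What changes is the
analysis. We compare it with theirs, which is the only earlier proof
we know.

\paragraph{Lower bound.}
The original proof replaces each variable by many independent shards
and lets their number tend to infinity. It applies Le Cam's theorem to
the shard counts, and then uses the fact that the counts in disjoint
ranges become independent in the limit. We keep the given variables and
condition on the smallest label whose value exceeds a level $x$. The
other variables stay independent and can only become smaller, so a
one-line inequality for independent events finishes the proof.

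\paragraph{Upper bound.}
The original proof evaluates two families of strategies separately. It
optimizes their query positions using the unimodality of the Poisson
distribution and an inequality between shifted partial sums, and then
compares the two optima. We treat all algorithms at once, through a
single reference run. The optimization reduces to comparing each
$\xi^k/k!$ with $1$, which also gives the asymptotics of $\xi_m$.

\subsection{Additional related work}

Setting a threshold so as to balance the risk of too few large values
against the risk of too many goes back to \cite{Sam84}. Ezra, Feldman
and Nehama \cite{EFN18} already use a quantile of $Z$ as the threshold
and bound the number of values above it, with a weaker constant. For
the sum objective, Chawla, Devanur and Lykouris \cite{CDL21} balance
the two risks and show that the worst case is Poisson.

The coupling in Lemma~\ref{lem:events} is classical; see Serfling
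\cite{Ser78}, and Klenke and Mattner \cite{KM10} for related
comparisons. Its rates are the ones that sharding produces in the limit
\cite{Har25}. The AM--GM estimate in Lemma~\ref{lem:weights} is adapted
from \cite{HHL24}. We do not revisit the other results of that paper,
on the \textsf{IID} setting, the probability of selecting the maximum,
and the offline adversary.

\paragraph{Organization.}
Section~\ref{sec:proof} contains the whole proof of
Theorem~\ref{thm:main}. Appendix~\ref{app:ties} discusses ties and is
not needed for it.

\section{The bounds in the \textsf{non-IID} setting}\label{sec:proof}

\subsection{The exponent}

Let $w_k=\xi^k/k!$. Then $w_0=1$ and $\sum_{k>m}w_k=1$, so
$w_1+\dots+w_m=e^{\xi}-2$.

\begin{lemma}\label{lem:weights}
We have $w_k\geq1$ for $1\leq k\leq m$, and $w_k\leq1$ for all other
$k$.
\end{lemma}

\begin{proof}
The second claim is immediate. Suppose that $w_k<1$ for some
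$1\leq k\leq m$. Then $\xi<(k!)^{1/k}\leq(k+1)/2$ by AM--GM, so
$w_{j+1}/w_j=\xi/(j+1)<1/2$ for all $j\geq k$. This gives the
contradiction $1\leq\sum_{j>k}w_j<w_k<1$.
\end{proof}

In particular $w_m\geq1\geq w_{m+1}$, that is,
$(m!)^{1/m}\leq\xi_m\leq((m+1)!)^{1/(m+1)}$. Stirling's formula now
gives $\xi_m=m/e+o(m)$.

\subsection{Background: Counting independent events}

\begin{lemma}\label{lem:events}
Let $M$ be the number of events that occur among finitely many
independent events. If $\Prob{M=0}\geq e^{-\xi}$, then
$\Prob{M\leq m}\geq\alpha$.
\end{lemma}

\begin{proof}
Write the probability that the $j$th event fails as $e^{-\lambda_j}$,
and take independent $Y_j\sim\Pois(\lambda_j)$. Then $M$ is distributed
as the number of nonzero $Y_j$. This number is at most $\sum_jY_j$,
which is Poisson with rate $\sum_j\lambda_j\leq\xi$. Hence
$\Prob{M\leq m}\geq\Prob{\Pois(\xi)\leq m}=\alpha$.
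\end{proof}

\subsection{The single-threshold algorithm (lower bound)}

\begin{definition}\label{def:alg}
A \emph{candidate} is a value that exceeds $\tau$ and is at least as
large as every value that arrived before it. The
\emph{single-threshold algorithm} skips all other values. While it has
queries left, it queries each candidate and accepts it if the answer is
\YES. Once it has none left, it accepts the next candidate.
\end{definition}

When the values are distinct, this is the algorithm of \cite{HHL24}.

\begin{observation}\label{obs:run}
Let $N$ be the number of values that exceed $\tau$. For every arrival
order, $N\geq1$ implies $\ALG>\tau$, and $1\leq N\leq m+1$ implies
$\ALG=Z$.
\end{observation}

\begin{proof}
If $N\geq1$, the last occurrence of $Z$ is a candidate. The oracle
would answer \YES{} there, and \NO{} at all earlier candidates. So the
algorithm accepts $Z$, unless it first runs out of queries and accepts
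an earlier candidate. That requires $m+1$ earlier candidates, and so
$N\geq m+2$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $\Prob{Z\leq\tau}=e^{-\xi}$, then the single-threshold algorithm
satisfies $\Prob{\ALG>x}\geq\alpha\,\Prob{Z>x}$ for all $x\geq0$.
Consequently, $\Ex{\ALG}\geq\alpha\,\Ex{Z}$.
\end{theorem}

\begin{proof}
For $x<\tau$, Observation~\ref{obs:run} gives
$\Prob{\ALG>x}\geq\Prob{Z>\tau}=\alpha$.

For $x\geq\tau$, partition the event $\{Z>x\}$ into the events
\[
  E_i=\{X_1\leq x,\ \dots,\ X_{i-1}\leq x,\ X_i>x\},
\]
and fix one of positive probability. It constrains each variable
separately, so the variables remain independent given $E_i$. Moreover,
\[
  \Prob{X_j\leq\tau\text{ for all }j\neq i \mid E_i}
  =\prod_{j<i}\frac{\Prob{X_j\leq\tau}}{\Prob{X_j\leq x}}
   \prod_{j>i}\Prob{X_j\leq\tau}
  \geq\prod_{j}\Prob{X_j\leq\tau}=e^{-\xi}.
\]
By Lemma~\ref{lem:events}, with conditional probability at least
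$\alpha$, at most $m$ of the variables $X_j$, $j\neq i$, exceed $\tau$.
In that case $1\leq N\leq m+1$, so $\ALG=Z>x$ whatever the arrival
order. Summing over $i$ proves the first claim, and integrating over
$x$ proves the second.
\end{proof}

This is part (I) of Theorem~\ref{thm:main}.

\subsection{A matching upper bound}

\paragraph{Input instance.}
Fix $p,\eps\in(0,1)$ and $a\in[1-\eps,1]$. The instance consists of
$n+2$ independent variables:
\[
  X_0=a,\qquad
  X_1,\dots,X_n\sim\operatorname{Bernoulli}(p),\qquad
  J=\begin{cases}
      1/\eps&\text{with probability }\eps,\\
      0&\text{otherwise.}
    \end{cases}
\]
Let $K=X_1+\dots+X_n$. Note that $\Ex{J}=1$ and
$\Ex{Z}\geq1+(1-\eps)a\geq2-2\eps$.

The adversary will show the ones early and $J$ last. A query then helps
only if it is made at the last of the ones, so the algorithm has $m$
guesses for $K$.

\begin{lemma}\label{lem:guess}
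Against the almighty adversary, every algorithm satisfies
\[
  \Ex{\ALG}\leq1+\max_{|S|\leq m}\Prob{K\in S}.
\]
\end{lemma}

\begin{proof}
Present $X_0,X_{\pi(1)},\dots,X_{\pi(n)},J$ at positions
$0,1,\dots,n+1$, where $\pi$ is uniform among the permutations that put
the $K$ ones first. (Choosing the worst order instead can only lower
the reward.) By symmetry, $\pi$ is independent of $(K,J)$. Fix $\pi$
and the algorithm's coins. Call the run with $K=n$ and $J=1/\eps$ the
\emph{reference run}, and let $S$ be the set of positions queried in
it, so that $|S|\leq m$.

Condition on $K=k$, where $k\notin S$. Whatever $J$ is, the run agrees
with the reference run up to and including position $k$. Indeed, the
values and labels are the same, queries before position $k$ are
answered \NO{} in both runs because a $1$ is still to come, and no
query is made at position $k$. If the reference run stops by position
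$k$, then $\ALG\leq1$. Otherwise only zeros and $J$ remain, so
$\ALG\leq J$. In both cases the conditional expected reward is at
most~$1$.

For $k\in S$, the conditional expected reward is at most $\Ex{1+J}=2$.
Averaging over $K$, and then over $\pi$ and the coins, proves the
lemma.
\end{proof}

\begin{theorem}\label{thm:upper}
Fix $m$, and let $n\to\infty$ with $np\to\xi$ and $\eps\to0$. Then the
best competitive ratio on the above instance is at most $\alpha+o(1)$.
\end{theorem}

\begin{proof}
The binomial variable $K$ converges to $\Pois(\xi)$ in distribution,
and hence, being integer-valued, in total variation. By
Lemma~\ref{lem:weights}, the $m$ largest of the $w_k$ are
$w_1,\dots,w_m$. Therefore
\[
  \max_{|S|\leq m}\Prob{K\in S}
  \longrightarrow e^{-\xi}(w_1+\dots+w_m)=1-2e^{-\xi}.
\]
Lemma~\ref{lem:guess} gives $\Ex{\ALG}\leq2\alpha+o(1)$, while
$\Ex{Z}\geq2-o(1)$.
\end{proof}

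The choice $a=1$, $p=\xi/n$ is the instance of \cite{HHL24}. For the
second option in Theorem~\ref{thm:main}(II), take $\eps=1/n$ and
$a=1-\eps$, and define $p$ by $(1-p)^n(1-\eps)=e^{-\xi}$. Then
$np\to\xi$ and $\Prob{Z\leq a}=e^{-\xi}$. This completes the proof of
Theorem~\ref{thm:main}.

\appendix

\section{Discussion of ties and variants of the oracle}\label{app:ties}

\paragraph{The strict oracle.}
Continuity is assumed in \cite{HHL24} as being without loss of
generality. For the strict oracle it is a real restriction. Take $a=1$,
$p=1/2$ and $\eps=1/n$ in Lemma~\ref{lem:guess}. Each value of $K$ has
probability $O(1/\sqrt n)$, so every algorithm has competitive ratio at
most $1/2+O(m/\sqrt n)$. On the other hand $\alpha\geq1-1/e$, since
$\xi=w_1\geq1$. Thus part (I) of Theorem~\ref{thm:main} fails for
unrestricted distributions, and this is why part (II) specifies its
instances. Both of those instances use ties. We do not claim that
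$\alpha$ is optimal among all algorithms when only continuous
distributions are allowed.

\paragraph{The weak oracle and \textsc{Top-$1$-of-$(m+1)$}.}
Suppose instead that the oracle answers \YES{} when the current value
is at least as large as all later values. Then the lower bound holds
for all distributions, by the usual random tie-breaking. Choose $\tau$
with $\Prob{Z<\tau}\leq e^{-\xi}\leq\Prob{Z\leq\tau}$. Mark every
variable above $\tau$, and mark each variable equal to $\tau$
independently with a probability chosen so that
$\Prob{\text{nothing is marked}}=e^{-\xi}$.

Now read ``is marked'' for ``exceeds $\tau$''.
Observation~\ref{obs:run} holds with $\ALG\geq\tau$ in place of
$\ALG>\tau$, by considering the first marked occurrence of $Z$. The
proof of Theorem~\ref{thm:lower} then goes through with ``$X_j$ is
unmarked'' in place of ``$X_j\leq\tau$''. The rule that keeps the first
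$m+1$ marked values satisfies the same observation, so it has
competitive ratio at least $\alpha$ in the \textsc{Top-$1$-of-$(m+1)$}
model.

\end{document}
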